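# A short proof of the symmetric law of large numbers, including Lindenstrauss's maximal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbanz's law of large numbers for random structures invariant under an amenable group rests on Lindenstrauss's pointwise ergodic theorem. We prove both from first principles in about a page. One explicit recursion replaces the covering lemma and the transference principle, and gives the maximal inequality with constant 1 + c, where c is the temperedness constant. This constant is optimal for every positive integer c. The almost sure part of Orbanz's theorem is false as printed, because it omits a domination hypothesis. We give a counterexample and determine exactly which envelopes make it true.

## 1. Introduction

### Setting and result

Let a countable group $G$ act measurably on a probability space $(\mathcal X,P)$, preserving $P$. Let $F_1,F_2,\dots$ be nonempty finite subsets of $G$, and put
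$$D_k=\bigcup_{j<k}F_j^{-1}F_k,\qquad A_ku(x)=\frac1{|F_k|}\sum_{g\in F_k}u(gx).$$
We assume that $(F_k)$ is a *tempered Følner sequence*:

- **(F)** $|gF_k\,\triangle\,F_k|/|F_k|\to0$ for every $g\in G$.
- **(T)** $|D_k|\le c\,|F_k|$ for some constant $c$ and all $k$.

Let $\mathcal I$ be the σ-algebra of invariant sets, and write $\bar f=E[f\mid\mathcal I]$.

In [1], $\mathcal X$ is Polish and $P$ is the law of a random structure $X$. The limit is expressed there through the *ergodic component* of $X$: a random ergodic invariant probability measure $\xi$ such that $\Pr[X\in\cdot\mid\xi]=\xi$.

**Theorem 1 (symmetric law of large numbers).** Suppose that $f_k\to f$ almost surely and $\sup_k|f_k|\in L^1(P)$. Then
$$A_kf_k\longrightarrow \bar f\qquad\text{almost surely and in }L^1(P).$$
If $\xi$ is the ergodic component of $X\sim P$, then $\bar f(X)=\xi(f)$ almost surely.

This is the main theorem of [1] (Theorem 5, §6), with the same generality of group, action and averaging sequence, and with one necessary correction. The printed statement assumes domination only for the $L^1$ conclusion. It asserts almost sure convergence whenever $f_k,f\in L^1$ and $f_k\to f$ almost surely.

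**That undominated assertion is false**, even for i.i.d. sequences (Example 4). Proposition 5 gives the weakest envelope condition that repairs it, and a conclusion that does hold under exactly the printed hypotheses.

### Previous proofs

The case $f_k=f$ is Lindenstrauss's theorem [2], which [1] cites without proof. For a single transformation, the extension to dominated sequences is due to Maker [3] and Breiman [4]. Their argument also works for groups, so Theorem 1 follows from known results. The difficulty lies in the weak type (1,1) maximal inequality.

Lindenstrauss proves that inequality with a random covering lemma on the group, followed by transference to the action. Weiss [5] gives a deterministic covering argument with almost disjoint translates, again followed by transference. See [6] for an exposition of the deterministic and random arguments. Naor and Tao [7, §4] give a compact version of the random argument for metric measure spaces. These are the simplest arguments I know for general tempered sequences.

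More recent approaches use quasi-tilings and martingales [8], or domination by the averages of a Markov operator [9]. They treat specially chosen Følner sequences or subsequences, whereas Theorem 1 concerns every tempered one.

### What is new

The contribution is the proof of the maximal inequality in §2, which I have not found in the literature. It defines weights directly on $\mathcal X$ by one formula and checks two pointwise inequalities. It needs no auxiliary randomness, no selection of translates, no almost-disjointness parameter and no transference. It does not use (F).

Section 3 deduces Theorem 1 by merging two classical steps: approximation by coboundaries, and the tail supremum of Maker and Breiman. Together, §§2–3 are the entire proof. They use only basic integration theory, conditional expectation and the Hahn–Banach theorem in $L^1$.

Several ideas behind §2 are old. Working from the last scale to the first is the Vitali strategy, and our weights play the role of the intensity of Lindenstrauss's random cover. Controlling a selection by its accumulated overlap appears in Stein and Strömberg [10]. Deriving maximal inequalities from overlap bounds by duality appears in Córdoba and Fefferman [11].

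## 2. The maximal inequality

**Theorem 2.** Assume (T). For every measurable $u\ge0$ and every $\lambda>0$,
$$P\Big(\sup_kA_ku>\lambda\Big)\le\frac{1+c}{\lambda}\int u\,dP .$$

**Proof.** For measurable $h\ge0$ define
$$A_k^*h(x)=\frac1{|F_k|}\sum_{g\in F_k}h(g^{-1}x),\qquad B_kh(x)=\frac1{|F_k|}\sum_{g\in D_k}h(g^{-1}x).$$
Invariance of $P$ gives $\int h\,A_ku=\int u\,A_k^*h$. Together with (T), it also gives $\int B_kh\le c\int h$. If $k<j$ and $a\in F_k$, then $aD_j\supseteq F_j$, so
$$B_jh(a^{-1}x)=\frac1{|F_j|}\sum_{g\in aD_j}h(g^{-1}x)\ \ge\ A_j^*h(x).\tag{1}$$

Fix $N$ and let $E_k=\{A_ku>\lambda\}$. Define $h_N,h_{N-1},\dots,h_1$, in that order, by
$$\boxed{\,h_k=\mathbf 1_{E_k}\Big(1-\sum_{k<j\le N}B_jh_j\Big)^{+}.}\tag{2}$$

*The weights cover.* By (2), $h_k+\sum_{j>k}B_jh_j\ge1$ on $E_k$. Hence $\sum_j(h_j+B_jh_j)\ge1$ on $E_1\cup\dots\cup E_N$. Integrating gives
$$P(E_1\cup\dots\cup E_N)\le(1+c)\sum_k\int h_k.\tag{3}$$

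*The weights pack.* Let $s_k=\sum_{k\le j\le N}A_j^*h_j$, with $s_{N+1}=0$. By (1) and (2),
$$h_k(a^{-1}x)\le\big(1-s_{k+1}(x)\big)^+\qquad\text{for all }a\in F_k.$$
Averaging over $a$ gives $A_k^*h_k\le(1-s_{k+1})^+$, that is, $s_k\le\max(1,s_{k+1})$. By downward induction, $s_1\le1$.

Since $h_k$ vanishes outside $E_k$,
$$\lambda\sum_k\int h_k\ \le\ \sum_k\int h_k\,A_ku\ =\ \int u\,s_1\ \le\ \int u .$$
Combine this with (3) and let $N\to\infty$. ∎

## 3. Proof of Theorem 1

Let $V$ be the linear span of the functions $v\circ g-v$, with $v$ bounded and measurable and $g\in G$. We have
$$|A_k(v\circ g-v)|\le \sup|v|\cdot\frac{|gF_k\triangle F_k|}{|F_k|}.$$
So by (F), $A_kb\to0$ uniformly for every $b\in V$.

**Lemma 3.** For every $f\in L^1$, the function $f-\bar f$ lies in the $L^1$-closure of $V$.

**Proof.** Suppose $w\in L^\infty$ annihilates $V$. Then $\int v\,(w\circ g^{-1}-w)=0$ for all bounded $v$, so $w\circ g^{-1}=w$ almost surely for each $g$. As $G$ is countable, $w$ agrees almost surely with the $\mathcal I$-measurable function $\sup_g w\circ g$. Thus $\int w\,(f-\bar f)=0$, and the Hahn–Banach theorem gives the claim. ∎

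**Convergence.** Fix $\varepsilon>0$ and choose $b\in V$ with $\|f-\bar f-b\|_1<\varepsilon$. By dominated convergence, there is an $m$ such that
$$r=\sup_{k\ge m}|f_k-\bar f-b|\qquad\text{satisfies}\qquad\int r<\varepsilon .$$
Since $A_k\bar f=\bar f$, for $k\ge m$ we have
$$|A_kf_k-\bar f|\le A_kr+|A_kb|.$$
The last term tends to zero uniformly. Integrating gives $\limsup_k\|A_kf_k-\bar f\|_1\le\varepsilon$. For every $\lambda>0$, Theorem 2 gives
$$P\Big(\limsup_k|A_kf_k-\bar f|>\lambda\Big)\le P\Big(\sup_kA_kr>\lambda\Big)\le\frac{(1+c)\,\varepsilon}{\lambda}.$$
Let $\varepsilon\to0$ and then $\lambda\to0$. This proves convergence in both senses.

**The limit in terms of $\xi$.** For $Z\in\mathcal I$, the conditional probability $\Pr[X\in Z\mid\xi]=\xi(Z)$ is 0 or 1, so it equals $\mathbf 1_Z(X)$ almost surely. Approximation by simple functions gives $\xi(\bar f)=\bar f(X)$ almost surely.

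Since $\xi$ is invariant, $\xi(b)=0$ for $b\in V$. Therefore
$$E\,|\xi(f)-\xi(\bar f)|\le E\,\xi(|f-\bar f-b|)=\|f-\bar f-b\|_1 .$$
By Lemma 3 the right side can be made arbitrarily small. Hence $\xi(f)=\bar f(X)$ almost surely. ∎

## 4. Why domination is needed

**Example 4.** Let $P$ be the law of an i.i.d. uniform sequence on $\mathcal X=[0,1]^{\mathbb N}$. Let the finitary symmetric group permute the coordinates, and take $F_k=S_k$. Then (F) holds, and (T) holds with $c=1$. Put
$$f_k(x)=k\cdot\mathbf 1\{x_1>x_i\text{ for all }2\le i\le k\}.$$
Each $f_k$ is bounded. Almost surely some coordinate exceeds $x_1$, so $f_k\to f=0$ almost surely. On the other hand, almost surely exactly one of $x_1,\dots,x_k$ is largest, and a fraction $1/k$ of the permutations move it to the first position. Thus
$$A_kf_k=1\quad\text{almost surely for every }k,\qquad\text{while }\xi(f)=0.$$
This contradicts the almost sure assertion printed in [1].

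Even $L^1$ convergence of $f_k$ does not suffice. The functions $f_k'=f_k\mathbf 1\{x_{k+1}<1/k\}$ tend to 0 almost surely and in $L^1$. But $A_kf'_k=\mathbf 1\{x_{k+1}<1/k\}$ almost surely, and this equals 1 infinitely often by the second Borel–Cantelli lemma.

The gap in [1] is in the diagonal lemma of its appendix. That lemma bounds an empirical average of $|f_i-f|$ using uniform convergence on an Egorov set. The empirical measure need not be concentrated on that set.

The next proposition describes what holds without an integrable envelope. Part (b) is in the spirit of Blackwell and Dubins's converse to dominated convergence [12].

**Proposition 5.** Let $H:\mathcal X\to[0,\infty)$ be measurable, and put $Z=\{E[H\mid\mathcal I]=\infty\}$. In (a), (c) and (d), assume that $f_k,f\in L^1$ and $f_k\to f$ almost surely.

- **(a)** If $|f_k|\le H$ for all $k$, then $A_kf_k\to\bar f$ almost surely outside $Z$.
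- **(b)** There are bounded functions $0\le f_k\le H$ with $f_k\to0$ everywhere and $A_kf_k\to\infty$ almost surely on $Z$.
- **(c)** If $(f_k)$ is uniformly integrable, then $A_kf_k\to\bar f$ in $L^1$.
- **(d)** With no further hypothesis, there are constants $M_k\uparrow\infty$ such that the truncations $\tilde f_k=\max(-M_k,\min(f_k,M_k))$ satisfy $A_k\tilde f_k\to\bar f$ almost surely and in $L^1$.

By (a) and (b), an envelope $H$ guarantees the almost sure law if and only if $E[H\mid\mathcal I]<\infty$ almost surely.

**Proof.** (a) The set $W_m=\{E[H\mid\mathcal I]\le m\}$ is invariant, and $\int H\mathbf 1_{W_m}\le m$. Apply Theorem 1 to $f_k\mathbf 1_{W_m}$ for each $m\in\mathbb N$.

(b) On $Z$ we have $E[H\mathbf 1\{H>m\}\mid\mathcal I]=\infty$ almost surely. By monotone convergence, we can choose $t_m<\infty$ so that $u_m=H\mathbf 1\{m<H\le t_m\}$ satisfies
$$P(Z\cap\{\bar u_m\le m\})<2^{-m}.$$
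By Theorem 1, $A_ku_m\to\bar u_m$ almost surely. Hence there are $k_1<k_2<\cdots$ with
$$P\Big(Z\cap\Big\{\inf_{k\ge k_m}A_ku_m\le m\Big\}\Big)<2^{-m}.$$
Set $f_k=u_m$ for $k_m\le k<k_{m+1}$, and $f_k=0$ for $k<k_1$. Then $f_k\to0$ because $H$ is finite. The Borel–Cantelli lemma gives $A_kf_k\to\infty$ almost surely on $Z$.

(c) We have $\|A_kf_k-A_kf\|_1\le\|f_k-f\|_1\to0$. Apply Theorem 1 to the constant sequence $f$.

(d) Let $K$ be the last index with $|f_k-f|>1$, or 0 if there is none. It is almost surely finite. Choose $1\le k_1<k_2<\cdots$ with $P(K\ge k_m)\le2^{-m}$, and put $M_k=\#\{m:k_m\le k\}$. Then
$$\int M_K=\sum_m P(K\ge k_m)\le1,\qquad |\tilde f_k|\le M_K+|f|+1,$$
and $\tilde f_k\to f$ almost surely. Apply Theorem 1. ∎

## 5. Two remarks

**The constant 1 + c is optimal for every positive integer c.** Let $n=c+1$, and let $G=\mathbb Z/n\mathbb Z$ act on itself with the uniform measure. Take $F_k=\{k\}$ for $k\le n$ and $F_k=G$ afterwards. Then $|D_k|=k-1\le c$ for $k\le n$, and $D_k=F_k$ afterwards, so (F) and (T) hold. For $u=\mathbf 1_{\{0\}}$ we have $\sup_kA_ku\equiv1$ and $\int u=1/n$. Letting $\lambda\uparrow1$ shows that no smaller constant works in Theorem 2.

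**The proof also covers locally compact groups.** Let $G$ be locally compact and second countable, with a jointly measurable action, and let the $F_k$ be compact sets of positive left Haar measure. Replace cardinalities and sums over group elements by left Haar measure and integrals. Section 2 is unchanged: (1) uses only left invariance, and the integral identities follow from Tonelli's theorem.

In §3, let $\mathcal I$ consist of the sets that each $g$ preserves up to a null set. The function $w$ in Lemma 3 is then $\mathcal I$-measurable by definition, and $A_k\bar f=\bar f$ almost surely by Fubini's theorem. The convergence argument applies as written. This recovers Lindenstrauss's pointwise ergodic theorem in its locally compact form.

## Appendix: the limiting sampler

To apply the law of large numbers to sampling, [1, Theorem 1] first constructs a limiting sampler, using a projective limit of measures and a continuous Skorokhod representation. The classical nested-interval construction does this directly.

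Let $\mathcal X$ be the inverse limit of countable sets $\mathcal X_k$ under restriction maps. For each input $y$, let $S_{n\to k}(y)$ be random elements of $\mathcal X_k$, coherent under restriction in $k$, whose laws are measurable in $y$. Assume that the limits
$$t_a(y)=\lim_n\Pr[S_{n\to k}(y)=a],\qquad a\in\mathcal X_k,$$
exist and sum to 1 for each $k$.

The condition on the sum is necessary for convergence in distribution, and is automatic if $\mathcal X_k$ is finite. Otherwise it must be read as part of the hypothesis of [1, Theorem 1]: sampling entries uniformly from the first $n$ terms of $y=(1,2,3,\dots)$ gives $t_a(y)=0$ for every $a$.

**Claim.** There is a jointly measurable map $S_\infty(y,u)\in\mathcal X$ such that, for $U$ uniform on $[0,1]$, $S_{n\to k}(y)$ converges in distribution to $S_\infty(y,U)|_k$ for all $y$ and $k$.

**Proof.** By coherence and Fatou's lemma, $\sum_{b\in\mathcal X_{k+1}:\,b|_k=a}t_b\le t_a$ for each $a\in\mathcal X_k$. Both sides sum to 1 over $a$, so equality holds.

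Fix an enumeration of each $\mathcal X_k$. Split $[0,1)$ into consecutive half-open intervals $I_a(y)$ of lengths $t_a(y)$, for $a\in\mathcal X_1$. Recursively split each $I_a(y)$ in the same way among the one-step extensions of $a$.

Each $u\in[0,1)$ lies in exactly one interval at each level, and the labels of these intervals form a point $S_\infty(y,u)\in\mathcal X$. Set $S_\infty(y,1)=S_\infty(y,0)$. The endpoints are measurable in $y$, so $S_\infty$ is jointly measurable. Finally, $\Pr[S_\infty(y,U)|_k=a]=t_a(y)$, as required. ∎
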